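\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\dist}{\operatorname{dist}}
\title{Integrable Reduction of Weakly Nonlinear Symplectic Maps with Doubly Exponential Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any analytic area-preserving map within $\ve$ of a rotation, we construct one smooth integrable symplectic map that accounts for all its island chains at once. The error is $\exp(-c\,e^{cm}/\ve)$, where $m$ is the lowest order of a resonance within $O(\ve)$ of the rotation number. No twist or Diophantine condition is assumed. Outside a set of equally small area, the reduced map follows individual orbits for times of the order of the inverse error. A lower bound of the same form holds for every rotation number.
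\end{abstract}

\section{Introduction}

A standard way to study the long-time behavior of a weakly nonlinear symplectic map is to replace it by an integrable one. The renormalization group (RG) method \cite{CGO} does this by absorbing secular terms into a slowly varying amplitude. For maps, the truncated RG equation need not be symplectic. Goto and Nozaki \cite{GN} repaired this by matching it with the exponential of a Liouville operator. They obtained second-order reduced maps for a cubic model, one away from resonance and another near the $1{:}4$ resonance. Related reductions are given in Refs.~\cite{TD,IN}. These constructions are formal and treat one resonance at a time.

Rigorous estimates are known for reductions of this type. An analytic map within $\ve$ of the identity is within $\exp(-c/\ve)$ of a flow \cite{Nei,BG}, and Gelfreich and Vieiro \cite{GV} have recently given this estimate with explicit constants. Applied to the $q$-th iterate of a map near the rotation number $\alpha=p/q$, it gives the error $\exp(-c/q\ve)$. If $|\alpha-p/q|\ge\gamma q^{-\sigma}$ for all fractions, the Birkhoff normal form gives an error of the type $\exp(-c\ve^{-1/\sigma})$; see Ref.~\cite{BMT}. For arbitrary $\alpha$, Dirichlet's theorem leads to $\exp(-c\ve^{-1/2})$. Each of these normal forms keeps at most one resonance and leaves the others in the remainder.

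KAM theory produces an integrable system that is exact on a Cantor set of tori \cite{Pos}, but this system omits the islands. Krikorian \cite{Kri} and Biasco and Chierchia \cite{BC} have used resonant normal forms in the gaps of that set to estimate measures, under non-degeneracy assumptions. Integrable approximations with one island chain have been fitted numerically \cite{KLMBK}. Doubly exponential bounds on the drift of actions are obtained by restarting perturbation theory from a Birkhoff normal form \cite{MG,BFN}. We use this idea of a second reduction, as well as the alternation of KAM steps and resonant normal forms.

Our purpose is to construct a single reduced map for all resonances together, and to determine how accurate such a map can be. Our error is at most $\exp(-c/\ve)$ uniformly in $\alpha$. For Diophantine $\alpha$ it is at most $\exp(-\exp(c\ve^{-1/\sigma}))$, a full exponential beyond the estimates above. We also prove that most orbits are followed for correspondingly long times, and that the form of the error bound is optimal.

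Section 2 states the results and describes the procedure. Section 3 constructs the reduced map and compares its orbits with the original ones. Section 4 proves the lower bound, and section 5 summarizes the paper.

\section{Weakly nonlinear symplectic maps}

\subsection{Statement of the results}

The model of Ref.~\cite{GN} is
\begin{equation}\label{model}
x^{n+1}-2x^n\cos\theta+x^{n-1}=2\ve J(x^n)^3 .
\end{equation}
With $y^n=(x^n\cos\theta-x^{n-1})/\sin\theta$, it is the kick $y\mapsto y+2\ve Jx^3/\sin\theta$ followed by a rotation through $\theta$. We treat all analytic perturbations of a rotation. Put
$$
z=\frac{x+iy}{\sqrt2}=\sqrt I\,e^{-i\phi},\qquad w=\frac{x-iy}{\sqrt2},\qquad I=zw,
$$
and $P_r=\{|z|,|w|<r\}\subset\mathbb C^2$, with the maximum norm in $(z,w)$. The Liouville operator is $\cL_Hu=\{u,H\}=u_xH_y-u_yH_x$, and $\exp(t\cL_H)$ denotes the time-$t$ map of $H$. Thus $\cL_I=\partial_\phi$, and $R_\alpha=\exp(2\pi\alpha\cL_I)$ is a rotation.

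For $\alpha\in[0,1]$, let $\cF(\alpha,\ve)$ be the class of holomorphic symplectic maps $F$ on $P_{10}$, real at real points, with $|F-R_\alpha|\le\ve$. The map (\ref{model}) belongs to $\cF(\theta/2\pi,C\ve|J/\sin\theta|)$. We study $F$ on the real disc $\Delta=\{I\le1\}$.

A \emph{reduced map} is a $C^\infty$ area-preserving diffeomorphism $G$ of the plane with the following property. Finitely many disjoint smooth closed curves cut the plane into invariant regions, on each of which
\begin{equation}\label{red}
G=W\circ R_{p/q}\circ\exp(2\pi\cL_H)\circ W^{-1},\qquad H\circ R_{p/q}=H .
\end{equation}
Here $p/q$, $W$ and $H$ depend on the region. The map $W$ is a compactly supported area-preserving diffeomorphism, and $H$ is a smooth function depending only on $I$ outside a disc. Eq.~(\ref{red}) is the form of the reduction in Ref.~\cite{GN}, with $W^{-1}$ playing the role of the renormalized amplitude. On each region $H\circ W^{-1}$ is conserved and $G^q$ embeds in an autonomous flow. Hence $G$ has zero topological entropy on every compact invariant set \cite{You}.

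The accuracy is governed by the lowest order of a nearby resonance,
$$
m(\alpha,\ve)=\min\{q\ge1:\ |\alpha-p/q|\le\ve\ \text{ for some }p\in\mathbb Z\}.
$$

\begin{theorem}\label{T1}
There are absolute constants $\ve_0,L,c,C_k>0$ with the following property. Let $\ve\le\ve_0$ and $F\in\cF(\alpha,\ve)$, and put
$$
\cE=\exp\Bigl(-\frac c\ve\,e^{c\,m(\alpha,L\ve)}\Bigr).
$$
Then there is a reduced map $G$ such that

(a) $\|F-G\|_{C^k(\Delta)}\le C_k\cE$ for every $k$;

(b) for all $u\in\Delta$ outside a set of area at most $\cE$,
$$
|F^n(u)-G^n(u)|\le\cE
$$
whenever $0\le n\le1/\cE$ and $u,G(u),\dots,G^n(u)\in\Delta$.
\end{theorem}

\begin{theorem}\label{T2}
There are absolute constants $\ve_0,C>0$ such that, for every $\alpha$ and $\ve\le\ve_0$, some $F\in\cF(\alpha,\ve)$ has the following property. Every $C^1$ diffeomorphism $G$ of the plane with
$$
\|F-G\|_{C^1(\Delta)}\le\exp\Bigl(-\frac1\ve\,e^{C\,m(\alpha,\ve/300)}\Bigr)
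$$
has positive topological entropy on a compact invariant set. In particular, $G$ is not a reduced map.
\end{theorem}

Let $\delta(\alpha,\ve)$ be the supremum over $F\in\cF(\alpha,\ve)$ of the $C^1(\Delta)$ distance from $F$ to the reduced maps. If $\alpha$ is Diophantine with exponent $\sigma$, then $m(\alpha,L\ve)\ge c\ve^{-1/\sigma}$, which gives the bound quoted in the introduction. The two theorems and the standard estimates for continued fractions give, as $\ve\to0$,
$$
\begin{array}{ll}
\log(1/\delta)\asymp\ve^{-1}&\text{for rational }\alpha,\\[2pt]
\log\log(1/\delta)\asymp\ve^{-1/2}&\text{for badly approximable }\alpha,\\[2pt]
\log\log(1/\delta)=\ve^{-1/2+o(1)}&\text{for almost every }\alpha .
\end{array}
$$

\subsection{The procedure}

The construction consists of three steps.
\begin{itemize}
\item[1] We remove the harmonics of order less than $m$ on the whole disc.
\item[2] We continue on smaller and smaller sets of actions. Whenever a resonance stops the iteration on an interval, we average along that resonance.
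\item[3] We join the resulting maps along invariant circles. The circles are located by the intermediate values of a continuous frequency function, so no twist is needed.
\end{itemize}
Below, $c$ and $C$ are absolute positive constants that may change from line to line, and $\ve_0$ is chosen last.

We first write $F$ as a period map. The map $R_\alpha^{-1}\circ F$ has a generating function $xy'+S(x,y')$ with $S=O(\ve)$. Replacing $S$ by $\tau S$, $0\le\tau\le1$, joins it to the identity by a Hamiltonian isotopy. We reparametrize this isotopy to be stationary near its ends and compose it with the rotation. Then $F$ is the time-$2\pi$ map of
\begin{equation}\label{susp}
\alpha I+f(z,w,t),\qquad |f|\le C_*\ve\ \text{ on }P_9,
\end{equation}
with $C_*$ absolute. All Hamiltonians in the iterations below are, like this one, holomorphic in $(z,w)$, real at real points, and smooth and $2\pi$-periodic in $t$.

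For $A\subset[0,2]$, $\rho\le1$ and $3\le r\le9$, put
$$
V(A,\rho)=\{I\in\mathbb C:\dist(I,A)<\rho\},\qquad
U(A,\rho,r)=\{(z,w)\in P_r: zw\in V(A,\rho)\}.
$$
These domains cover annuli and the center of the disc alike. Suppose $|f|\le\eta$ on $U(A,\rho,r)$, and let $f=\sum f_k$ with $\partial_\phi f_k=ikf_k$. Complex rotations preserve $I$, so Cauchy's estimates give
\begin{equation}\label{cauchy}
\begin{array}{ll}
|\nabla f|\le C\eta/d&\text{on }U(A,\rho-d,r-d),\\[2pt]
|\partial_\phi f|\le C\eta/s,\quad |f_k|\le\eta e^{-|k|s/9}&\text{on }U(A,\rho,r-s).
\end{array}
\end{equation}
The average $\langle f\rangle$ over $\phi$ and $t$ is a holomorphic function of $I\in V(A,\rho)$, bounded by $\eta$.

Each change of variables will be a composition of maps $\exp(\cL_\chi)$ with time-periodic $\chi$. Consider a Hamiltonian $h(I)+g+f$, and suppose that
\begin{equation}\label{hom}
(\partial_t+h'(I)\partial_\phi)\chi=f-\bar f
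\end{equation}
for some function $\bar f$. Taylor's formula shows that the new Hamiltonian is $h+g+\bar f+f'$, where
\begin{equation}\label{lie}
f'=\int_0^1\{g+\tau f+(1-\tau)\bar f,\chi\}\circ\exp(\tau\cL_\chi)\,d\tau .
\end{equation}
The period maps are conjugated by the transformation at $t=0$.

We extend these conjugacies to the real plane as follows. Suppose that a step with generator $\chi_j$ reduces $\rho$ by $d_j$. Multiply $\chi_j(\cdot,0)$ by a function of $I$ that equals one for $\dist(I,A)\le\rho-d_j/2$, vanishes for $\dist(I,A)\ge\rho-d_j/4$, and has $k$-th derivative $O(d_j^{-k})$. The step becomes a compactly supported area-preserving diffeomorphism, unchanged on the real part of the new domain. Its generator has $C^k$ norm at most $C_kd_j^{-k}\sup|\chi_j|$. In every iteration below,
\begin{equation}\label{sum}
\sum_jd_j^{-2}\sup|\chi_j|\le C .
\end{equation}
By Gronwall's inequality, the $C^k$ norms of the composition and of its inverse are then bounded by a polynomial in $\sum_jd_j^{-k-1}\sup|\chi_j|$.

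\section{Construction of the reduced map}

\subsection{Non-resonant case}

We begin with the usual KAM step.

\begin{lemma}\label{L1}
Let $|f|\le\eta$ on $U(A,\rho,r)$, with $r\ge7$. Suppose that $\omega=h'$ satisfies
$$
\dist(k\omega,\mathbb Z)\ge\gamma,\qquad |k\operatorname{Im}\omega|\le1\qquad(1\le k\le K)
$$
on $V(A,\rho)$, where $\gamma\le1$. Let $d\le s\le1$, $d\le\rho/2$ and $\eta\le c\gamma d^3$. Then one step, with $|\chi|\le C\eta/\gamma d$, maps $U(A,\rho-d,r-s)$ into $U(A,\rho,r)$. It transforms $h+f$ into $h+\langle f\rangle+f^+$, where
\begin{equation}\label{step}
|f^+|\le C\frac{\eta^2}{\gamma d^4}+C\frac\eta s\,e^{-Ks/36}.
\end{equation}
\end{lemma}

\begin{proof}
Take $g=0$ and $\bar f=\langle f\rangle+\sum_{|k|>K}f_k$. Eq.~(\ref{hom}) is solved by $\chi=\sum_{|k|\le K}\chi_k$, where $\chi_0=\int_0^t(f_0-\langle f\rangle)\,dt$ and
$$
\chi_k(t)=\frac1{1-e^{-2\pi ik\omega}}\int_0^{2\pi}e^{-ik\omega\tau}f_k(t-\tau)\,d\tau\qquad(k\ne0).
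$$
On $U(A,\rho,r-s/4)$, (\ref{cauchy}) gives $|\chi|\le C\eta/\gamma s$ and bounds the sum over $|k|>K$ by the second term of (\ref{step}). On $U(A,\rho-d/2,r-s/2)$ we have
$$
|\nabla\chi|\le C\eta/\gamma d^2\le d/100,\qquad |\nabla f|+|\nabla\bar f|\le C\eta/d^2 .
$$
The flow of $\chi$ from $U(A,\rho-d,r-s)$ therefore stays in this domain up to time one, and (\ref{lie}) gives the first term of (\ref{step}).
\end{proof}

From now on $b=L\ve/2$ and $m=m(\alpha,L\ve)$.

\begin{lemma}\label{L2}
There are absolute constants $L$ and $m_0$ such that, if $m\ge m_0$, a composition of steps transforms (\ref{susp}) into a Hamiltonian $h(I)+f$ on $U([0,2],3/4,8)$ with
$$
|h'-\alpha|\le b,\qquad |f|\le b\,e^{-m/4000}.
$$
This transformation moves points by at most $1/100$.
\end{lemma}

\begin{proof}
Put $K=m-1$, so that $K\le1/4b$. If $|\omega-\alpha|\le b$, the definition of $m$ gives $\dist(k\omega,\mathbb Z)\ge kb$ for $k\le K$. Thus $\omega$ satisfies the hypothesis of Lemma \ref{L1} with $\gamma=b$.

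Let $\mu$ be a small absolute constant, and choose $L$ so that $C_*\ve\le b\mu/e$. Let $j_*$ be the largest integer with $2^{j_*}\le K/1000$. Starting on $U([0,2],1,9)$, we apply Lemma \ref{L1} for $0\le j<j_*$ with
$$
\eta_j=b\mu\,4^{-j}e^{-2^j},\qquad d_j=s_j=\frac{2^{-j/2}}{100}+\frac{72\cdot2^j}K .
$$
The total loss $\sum d_j$ is less than $1/4$. For small $\mu$ the condition $\eta_j\le cbd_j^3$ holds. The frequency changes in total by at most $\sum\eta_j/d_j\le Cb\mu\le b$.

After division by $\eta_j$, the two terms of (\ref{step}) are at most
$$
C\mu\,e^{-2^j}\qquad\text{and}\qquad C\sqrt K\,e^{-\sqrt K/3600}e^{-2^j}.
$$
For small $\mu$ and large $m_0$, their sum is at most $e^{-2^j}/4=\eta_{j+1}/\eta_j$. This closes the induction, and $\eta_{j_*}\le be^{-K/2000}$. Finally $|\chi_j|\le C\eta_j/bd_j$, so (\ref{sum}) holds and the total displacement is $O(\mu)$.
\end{proof}

\subsection{Resonant case}

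The next lemma is Neishtadt's averaging \cite{Nei} on the domains $U$. We need the fact that the width $\rho$ does not divide the detuning $\beta$ in the exponent.

\begin{lemma}\label{L3}
Let $|f|\le\eta$ on $U(A,\rho,r)$, with $r\ge7$, and let $|h'-p/q|\le\beta$ on $V(A,\rho)$. Suppose that $q(\beta+\eta\rho^{-2})\le\nu\le c$. Then a composition $\Xi$ of steps maps $U(A,\rho/2,6)$ into $U(A,\rho,r)$, moving points by at most $Cq\eta/\rho$. It transforms $h+f$ into $h+g+f^*$, where
$$
|g|\le2\eta,\qquad |f^*|\le2\eta\,e^{-c/\nu},\qquad
\Bigl(\partial_t+\frac pq\partial_\phi\Bigr)g=0 .
$$
\end{lemma}

\begin{proof}
We perform $M=\lfloor c/\nu\rfloor$ steps. Step $j\ge0$ reduces $r$ by $s_j$ and $\rho$ by $d_j$, where
$$
s_j=\frac1{4M}+\frac1{4(j+1)^2},\qquad d_j=\frac{\rho s_j}2,\qquad \sum_{j<M}s_j<1 .
$$
Suppose that before step $j$ the Hamiltonian is $h+g^{(j)}+f^{(j)}$, with $|f^{(j)}|\le2^{-j}\eta$ and $g^{(j)}=\sum_{i<j}\bar f^{(i)}$. Here the bar denotes the average along the flow of $\partial_t+(p/q)\partial_\phi$, which has period $2\pi q$. The function
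$$
\chi_j(u,t)=\frac1{2\pi q}\int_0^{2\pi q}\tau\,\bigl(f^{(j)}-\bar f^{(j)}\bigr)\bigl(R_{p\tau/2\pi q}\,u,\,t+\tau\bigr)\,d\tau
$$
solves (\ref{hom}) with $p/q$ in place of $h'$, and $|\chi_j|\le Cq2^{-j}\eta$. Hence
$$
d_j^{-2}|\chi_j|\le C\nu\,2^{-j}(j+1)^4 .
$$
This keeps the flow of $\chi_j$ inside the domain obtained with half the losses, and it gives (\ref{sum}).

On that domain the gradients of $g^{(j)}$, $f^{(j)}$ and $\bar f^{(j)}$ are at most $C\sum_i2^{-i}\eta/d_i\le C\eta/\rho$. We apply (\ref{lie}) with $(p/q)I$ in the role of $h$ and $h-(p/q)I+g^{(j)}$ in the role of $g$. Since $\{h-(p/q)I,\chi_j\}=-(h'-p/q)\partial_\phi\chi_j$, we get
$$
|f^{(j+1)}|\le C\Bigl(\frac\beta{s_j}+\frac\eta{\rho d_j}\Bigr)q\,2^{-j}\eta\le C\nu M\,2^{-j}\eta\le2^{-j-1}\eta .
$$
The total displacement is at most $C\sum_jq2^{-j}\eta/d_j\le Cq\eta/\rho$.
\end{proof}

In the frame rotating with frequency $p/q$, the Hamiltonian $h+g$ is autonomous. Its period map is therefore
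\begin{equation}\label{resmap}
R_{p/q}\circ\exp(2\pi\cL_H),\qquad H=h-\frac pqI+g(\cdot,0),\qquad H\circ R_{p/q}=H .
\end{equation}
On the real plane we multiply $H$ by a cut-off function of $I$, equal to one for $\dist(I,A)\le\rho/3$ and zero for $\dist(I,A)\ge2\rho/5$. This keeps the symmetry. During one period the action changes by $O(\eta)$. So, by Gronwall's inequality, the period map of $h+g+f^*$ differs from (\ref{resmap}) by at most $C_k\rho^{-C_k}e^{-c/\nu}$ in $C^k$ on $\{\dist(I,A)\le\rho/4\}$. Here we use that $h'$ and $h''$ are bounded in our applications.

If $m<m_0$, we apply Lemma \ref{L3} to (\ref{susp}) with $A=[0,2]$, $\rho=1$, $q=m$, $\beta=L\ve$ and $\nu=C\ve$. This proves Theorem \ref{T1}(a) in that case, with a single region, and the estimate holds on $\{I\le3/2\}$.

\subsection{Coexisting resonances}

Let $m\ge m_0$. Define $K_0$ by $K_0^{100}=e^{m/4000}$. Increasing $m_0$, we may assume that $K_0$ exceeds any given absolute constant. Put
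$$
\Lambda=K_0/b,\qquad K_n=2^nK_0,\qquad \rho_n=K_n^{-4},\qquad \eta_n=bK_n^{-100}e^{1-2^{n/2}} .
$$
Let $N$ be the least integer with $2^{N/2}\ge\Lambda$. Then $\Lambda\le K_N\le\Lambda^3$ and $\eta_N\le e^{-\Lambda}$.

We call a function or map \emph{tame} if, for each $k$, its $C^k$ norm on the bounded set in question is at most $C_k\Lambda^{C_k}$. We write $u\approx v$ if $\|u-v\|_{C^k}\le C_ke^{-c\Lambda}$ for all $k$, with $c$ independent of $k$. This relation survives composition with tame maps and multiplication by tame functions, at the cost of decreasing $c$. We decrease $c$ only a bounded number of times. Since $\Lambda\ge c\ve^{-1}e^{cm}$, it suffices to construct a reduced map $G\approx F$.

\medskip\noindent\emph{The iteration.}
We construct closed sets $[0,2]=A_0\supset A_1\supset\dots\supset A_N$ and Hamiltonians $h_n+f^{(n)}$ on $U(A_n,\rho_n,r_n)$, with
$$
|f^{(n)}|\le\eta_n,\qquad |h_n''|\le3b .
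$$
Here $r_0=8$ and $r_{n+1}=r_n-2^{-n/4}/10$, so that $r_n>7$. Lemma \ref{L2} provides the case $n=0$, with $|h_0''|\le2b$. Write $\omega_n=h_n'$ and set
$$
A_{n+1}=\{I\in A_n:\ |\omega_n(I)-p/q|\ge\tfrac12bK_n^{-3}\text{ for all }p\text{ and all }q\le K_n\}.
$$
On $V(A_{n+1},\rho_n)$, Lemma \ref{L1} applies with $K=K_n$, $\gamma=bK_n^{-3}/4$, $d=\rho_n/2$ and $s=2^{-n/4}/10$. Call the resulting step $\Phi_n$. The new perturbation, divided by $\eta_n$, is at most
$$
CK_n^{-81}e^{-2^{n/2}}+C2^{n/4}e^{-K_02^{3n/4}/360}\le2^{-100}e^{-(\sqrt2-1)2^{n/2}}=\eta_{n+1}/\eta_n .
$$
On $V(A_{n+1},\rho_{n+1})$ we also have
\begin{equation}\label{incr}
|\omega_{n+1}-\omega_n|\le2bK_n^{-96},\qquad |h_{n+1}''-h_n''|\le8bK_n^{-92}.
\end{equation}
This closes the induction. The generator of $\Phi_n$ is $O(K_n^{-93})$, so (\ref{sum}) holds and $\Phi_n$ moves points by $O(K_n^{-89})$.

Let $\Psi_n$ be the transformation of Lemma \ref{L2} composed with $\Phi_0\circ\dots\circ\Phi_{n-1}$, extended to the plane. It is tame. With $\Psi=\Psi_N$ and $\widetilde F=\Psi^{-1}\circ F\circ\Psi$, we have
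\begin{equation}\label{twist}
\widetilde F\approx\cT,\qquad \cT(\phi,I)=(\phi+2\pi\omega_N(I),I),\qquad\text{on }\{\dist(I,A_N)\le\rho_N/2\}.
\end{equation}

\medskip\noindent\emph{The resonant zones.}
Extend each difference $\omega_{n+1}-\omega_n$ continuously from $A_{n+1}$ to $[0,2]$, without increasing its supremum. Let $\Omega$ be the sum of $\omega_0$ and these $N$ extensions. By (\ref{incr}),
\begin{equation}\label{Om}
|\Omega-\omega_n|\le bK_n^{-90}\ \text{ on }A_n,\qquad \Omega=\omega_N\ \text{ on }A_N .
\end{equation}
Put $\ell(q)=b\max(q,K_0)^{-3}$, and call $(p/q-\ell(q),p/q+\ell(q))$ the excluded interval of $p/q$. Let $\cD\subset\mathbb R$ be the complement of all excluded intervals, and put $\cC=\Omega^{-1}(\cD)$. Two facts follow for $I\in[0,2]$.
\begin{itemize}
\item[(i)] If $1\le n\le N$ and $\Omega(I)$ avoids the excluded intervals with $q\le K_{n-1}$, then $I\in A_n$.
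\item[(ii)] If $\dist(I,\cC)<\rho_N$, then $I\in A_N$.
\end{itemize}
Both are proved by induction on the level $j$. For (i), (\ref{Om}) gives $|\omega_j(I)-p/q|\ge bK_j^{-3}-bK_j^{-90}$ when $q\le K_j$. For (ii), apply this at the nearest point of $\cC$ and subtract a further $3b\rho_N$.

\begin{lemma}\label{L4}
Let $p/q$ be a fraction of least denominator in a component of $\mathbb R\setminus\cD$. Then that component lies within $2\ell(q)$ of $p/q$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(q)$ and $K=\max(q,K_0)$. If the claim fails, the component contains $[p/q+\ell,p/q+2\ell]$ or its mirror image. This segment is covered by excluded intervals of other fractions $p'/q'$ in the component. These have $q'\ge q$, and so
$$
\frac1{qq'}\le\Bigl|\frac{p'}{q'}-\frac pq\Bigr|\le3\ell .
$$
Hence $q'\ge K^2/3b$. The total length of these intervals is at most
$$
\sum_{q'\ge K^2/3b}2b\,q'^{-3}(1+6\ell q')\le Cb^2\ell<\ell ,
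$$
a contradiction.
\end{proof}

A \emph{zone} is a component $B$ of $[0,2]\setminus\cC$ that is not contained in $A_N$. By (ii), a zone contains a point at distance at least $\rho_N$ from $\cC$. So there are at most $C/\rho_N$ zones, and every point outside them is in $A_N$.

Fix a zone $B$. The connected set $\Omega(B)$ lies in one component of $\mathbb R\setminus\cD$. Let $p/q$ be the fraction given by Lemma \ref{L4}, and let $n\ge0$ be the least integer with $q\le K_n$. An excluded interval that meets this component has its center in it, and so has denominator at least $q$. By (i) it follows that $B\subset A_n$, and also that $n<N$, since $B\not\subset A_N$. Lemma \ref{L4} and (\ref{Om}) give
$$
|\omega_n-p/q|\le18bK_n^{-3}\quad\text{on }V(B,\rho_n).
$$
Thus Lemma \ref{L3} applies to $h_n+f^{(n)}$ on $U(B,\rho_n,r_n)$ with $\nu=19/\Lambda$, because $19bK_n^{-2}\le19/\Lambda$. This is where the second exponential is gained.

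Let $\Xi$ and $H$ be the resulting tame transformation and Hamiltonian. Put
$$
Y=\Xi^{-1}\circ\Phi_n\circ\dots\circ\Phi_{N-1},\qquad
G_B=Y^{-1}\circ R_{p/q}\circ\exp(2\pi\cL_H)\circ Y,\qquad E=H\circ Y .
$$
Then $\Psi=\Psi_n\circ\Xi\circ Y$, and $Y$ moves points by $O(K_n^{-89})$, which is much less than $\rho_n$. Consequently
\begin{equation}\label{zone}
\widetilde F\approx G_B\quad\text{on }\{\dist(I,B)\le\rho_n/8\}.
\end{equation}
Moreover $E\circ G_B=E$ and $G_B^q=\exp(2\pi q\cL_E)$.

\subsection{Gluing}

Let $I_*\in\cC$ be an end of the zone $B$. Its \emph{collar} is the annulus
$$
\{I\in B:\ \rho_N/8\le|I-I_*|\le\rho_N/2\}.
$$
Different collars are disjoint. On a collar $I\ge\rho_N/8$, so the coordinates $(\phi,I)$ are tame there. By (ii), (\ref{twist}) and (\ref{zone}), we have $G_B\approx\cT$ on it.

\begin{lemma}\label{L5}
There is an area-preserving diffeomorphism $Z\approx\mathrm{id}$, supported in the collar, such that on the middle third of the collar
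$$
Z^{-1}\circ G_B\circ Z(\phi,I)=(\phi+2\pi\widetilde\omega(I),I),\qquad \widetilde\omega\approx\omega_N .
$$
\end{lemma}

\begin{proof}
Since $\omega_N(I_*)\in\cD$ and $|\omega_N'|\le3b$, on the collar we have
\begin{equation}\label{div}
\dist(k\omega_N,\mathbb Z)\ge\tfrac12kbK_N^{-3}\qquad(1\le k\le K_N).
\end{equation}

We first show that $E$ is almost a function of $I$. The map $\Phi_n\circ\dots\circ\Phi_{N-1}$ is holomorphic on $U(\{I_*\},\rho_N,4)$ and sends it into $U(B,\rho_n/8,5)$. There $\Xi^{-1}$ is holomorphic, because $\Xi$ is within $O(K_n^{-95})$ of the identity on $U(B,\rho_n/2,6)$. Hence $E$ is holomorphic and bounded on $U(\{I_*\},\rho_N,4)$. By (\ref{cauchy}) and $K_N\ge\Lambda$, the sum of its harmonics with $|k|>K_N$ is $\approx0$. For the other harmonics, $E\circ\cT\approx E$ gives
$$
(e^{2\pi ik\omega_N}-1)E_k\approx0 ,
$$
and we may divide by (\ref{div}) when $k\neq0$. Thus $E\approx E_0(I)$.

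Next we bound $E_0'$ from below. Consider the middle nine tenths of the collar, and recall that $q\le\Lambda^3$. There $G_B^q$ is within $Ce^{-c\Lambda}$ of the rotation through $2\pi q\omega_N(I)$. Similarly $\exp(2\pi q\cL_E)$ is within $Ce^{-c\Lambda}$ of the rotation through $2\pi qE_0'(I)$. These two maps are equal. By (\ref{div}) with $k=q$,
$$
|E_0'|\ge\tfrac14bK_N^{-3}.
$$

The implicit function theorem now shows that the level curves of $E$ are graphs over $\phi$. Labeled by their mean height $a$, they have the form $I=a+\partial_\phi S(\phi,a)$ with $S\approx0$. Let $\psi(a)$ be a tame cut-off, equal to one on the middle half of the collar and supported in its middle four fifths. The generating function $\phi a+\psi(a)S(\phi,a)$ defines $Z\approx\mathrm{id}$.

On the middle half, $E\circ Z$ is a strictly monotone function of the action. Since $Z^{-1}\circ G_B\circ Z\approx\cT$ preserves this function, it preserves each circle of the middle third. Since it also preserves area, it rotates each of these circles rigidly.
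\end{proof}

We apply Lemma \ref{L5} in all collars and let $Z$ be the product of the resulting maps. We cut the plane along the central circle of each collar, and define $\widetilde G$ as follows.

On the part belonging to a zone $B$, put $\widetilde G=Z^{-1}\circ G_B\circ Z$. This part is a disc if $0\in B$, and it extends to infinity if $2\in B$. It is invariant, because its boundary circles are invariant.

On the remaining parts, put $\widetilde G(\phi,I)=(\phi+2\pi\widehat\omega(I),I)$. The function $\widehat\omega$ equals $\widetilde\omega$ near each cut, and passes to $\omega_N$ by a tame cut-off within the middle third of the collar. Elsewhere on $[0,2]$ it equals $\omega_N$, and beyond $I=2$ we extend it tamely. On these parts $\widetilde G$ has the form (\ref{red}) with $p=0$, $q=1$ and $H'=\widehat\omega$.

The two definitions agree near each cut, so $\widetilde G$ is a reduced map. By (\ref{twist}) and (\ref{zone}), $\widetilde G\approx\widetilde F$ on $\{I\le2\}$. Therefore
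\begin{equation}\label{final}
G=\Psi\circ\widetilde G\circ\Psi^{-1}\approx F\quad\text{on }\{I\le3/2\},
\end{equation}
which proves Theorem \ref{T1}(a).

The construction gives more. There are at most $\Lambda^C$ regions. For each of them, $W$, $W^{-1}$ and $H$ in (\ref{red}) are tame, and $H$ depends only on $I$ for $I\ge5/2$. These statements and (\ref{final}) also hold for $m<m_0$, with $\Lambda=1/\ve$.

\subsection{Long-time behavior}

Errors can grow exponentially near a separatrix. We show that for most orbits they grow only polynomially. A related estimate for a fixed vector field is given in Ref.~\cite{BM}; here we need a bound that is uniform in the field.

\begin{lemma}\label{L6}
Let $X$ be the vector field of a smooth Hamiltonian $H$ whose flow $\varphi^t$ preserves $\{I\le3\}$. Let $T$ be large, and suppose $\|X\|_{C^2}\le T$ on $\{I\le4\}$. Then for all $u\in\{I\le3\}$ outside a set of area $C/T$,
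$$
\|D\varphi^{t-t'}(\varphi^{t'}u)\|\le T^{17}\qquad(0\le t'\le t\le T).
$$
\end{lemma}

\begin{proof}
Put $\xi=T^{-6}$, and define subsets of $\{I\le3\}$ by
$$
S=\{|X|\le3\xi,\ \|DX\|\ge1/T\},\qquad S'=\{|X|\le9\xi,\ \|DX\|\ge1/2T\}.
$$
At a point of $S'$, some entry of $DX$ satisfies $|\partial_iX_l|\ge1/4T$. Cut each line in the direction $i$ into intervals of length $1/8T^2$. On an interval containing such a point, $|\partial_iX_l|\ge1/8T$. So the part of it where $|X_l|\le9\xi$ has length $O(T\xi)$. Hence $S'$ has area $O(T^3\xi)$.

In time $1/T$ the speed $|X|$ changes by a factor of at most $e$. An orbit that meets $S$ during $[0,T]$ therefore lies in $S'$ at one of the times $j/T$. By preservation of area, such orbits start in a set of area $O(T^5\xi)=O(1/T)$.

Consider an orbit that avoids $S$. Suppose first that $|X|\le\xi$ at some time in $[0,T]$. As long as $|X|\le3\xi$ we have $\|DX\|<1/T$, so $|X|$ cannot reach $3\xi$ during $[0,T]$. In this case $\|D\varphi^{t-t'}\|\le e$.

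Otherwise $|X|>\xi$ throughout. Put $X^\perp=\nabla H/|\nabla H|^2$. The linearized flow preserves $X$ and $dH$, so it sends $X^\perp$ to $X^\perp+a(t)X$. Here
$$
|\dot a|=\frac{|[X,X^\perp]|}{|X|}\le CT\xi^{-2}.
$$
Since $\xi<|X|\le T$, we obtain $\|D\varphi^{t-t'}\|\le CT^4\xi^{-2}\le T^{17}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Take $T=e^{c'\Lambda}$ with a small absolute constant $c'$, and apply Lemma \ref{L6} to each region. Let $u\in\Delta$ lie outside the resulting exceptional set, whose area is at most $\Lambda^C/T$, and put $u_j=G^j(u)$. By (\ref{red}),
$$
\|DG^{j-i}(u_i)\|\le T^{18}\qquad(0\le i\le j\le T/2\pi).
$$
Let $\delta=Ce^{-c\Lambda}$ bound $|F-G|$ on $\{I\le3/2\}$. The second derivatives of $G$ are bounded there, by (\ref{final}). As long as $u_j\in\Delta$ and $e_j=F^j(u)-u_j$ is small,
$$
e_{j+1}=DG(u_j)e_j+O(\delta+|e_j|^2).
$$
If $|e_i|\le\sqrt\delta$ for $i<j$, summation gives $|e_j|\le CT^{19}\delta$. For small $c'$ this is at most $\sqrt\delta$, so the bound holds for all $j\le T/2\pi$ by induction. Decreasing the constant $c$ in $\cE$ completes the proof.
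\end{proof}

\section{Limit of the accuracy}

We prove Theorem \ref{T2} by the Poincar\'e--Melnikov method. We use the following theorem of Burns and Weiss \cite{BW}. If the stable and unstable manifolds of a hyperbolic periodic point of a $C^1$ surface diffeomorphism cross topologically, then the diffeomorphism has positive topological entropy on a compact invariant set.

\subsection{The example}

Let $q=m(\alpha,\ve/300)$, and choose $p$ with $|\alpha-p/q|\le\ve/300$. Fix a real cubic polynomial $h(\zeta,\bar\zeta)$ with a saddle $\zeta_*$ and a homoclinic loop in $|\zeta-1/2|<1/8$. An affine image of $y^2-x^2+x^3$ will do. We use $\zeta=z^q$ as a coordinate on one component of $\{|z^q-1/2|<1/4\}\subset\Delta$.

In this coordinate, the Hamiltonian $H_0=q^{-2}h(z^q,w^q)$ has the vector field
$$
X=\tfrac12|\zeta|^{2-2/q}X_h ,
$$
where $X_h$ is the standard Hamiltonian field of $h$ in the $\zeta$-plane. These fields belong to a compact family with parameter $1/q\in[0,1]$, so all constants concerning them are uniform in $q$. Let $\varphi^t$ be the flow of $X$. Let $\Gamma(t)$ be the homoclinic solution, with $\Gamma(0)$ a point of the loop chosen once for all. Put $\tau=\ve e^{-C_1q}$, with $C_1$ so large that $\exp(\tau\cL_{H_0})$ is within $\ve/4$ of the identity on $P_{11}$.

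Next we choose a perturbation that resonates with the step $\tau$. The function
$$
\Gamma(t)\mapsto\max(1-|t|,0)\cos(2\pi t/\tau)
$$
on the loop has Lipschitz constant $O(1/\tau)$. Extend it to the square $[-1,1]^2$ with the same Lipschitz constant and supremum. By Jackson's theorem, it is approximated there within any prescribed absolute constant by a real polynomial $Q$ of degree $O(1/\tau)$. Put $g=|\zeta-\zeta_*|^2Q$. Since $\int|\Gamma-\zeta_*|^2dt\le C$, a sufficiently good approximation gives
\begin{equation}\label{four}
\int_{-\infty}^\infty g(\Gamma(t))\cos(2\pi t/\tau)\,dt\ge c .
\end{equation}

Let $H_1=q^{-2}g(z^q,w^q)$. Bernstein's inequality for the growth of a polynomial off the real square bounds $H_1$ and its first three derivatives on $P_{11}$ by $M=e^{C_2q/\tau}$, with $C_2$ large. Put $\kappa=M^{-C_3}$, with $C_3$ large, and
$$
F=R_{p/q}\circ\exp(\tau\cL_{H_0})\circ\exp(\kappa\cL_{H_1}).
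$$
Since $|R_{p/q}-R_\alpha|<\ve/4$ on $P_{10}$, we have $F\in\cF(\alpha,\ve)$. Also $\kappa^2\ge\exp(-\ve^{-1}e^{Cq})$. It therefore suffices to treat diffeomorphisms $G$ with $\|F-G\|_{C^1(\Delta)}\le\kappa^2$.

\subsection{Splitting of the separatrices}

Put $n=q\lceil1/q\tau\rceil$ and $t_0=n\tau\in[1,2]$. Let $\cG$ be $G^n$ written in the coordinate $\zeta$ near the loop. The rotation $R_{p/q}$ commutes with the other two factors of $F$, and $R_{p/q}^n=\mathrm{id}$. Iterating $n$ times and changing coordinates multiplies errors by at most $C^nq^C\le M^C$. We choose $C_3$ so large that the powers $M^C$ occurring here are at most $\kappa^{-1/10}$.

Since $h$ is conserved by $\varphi^t$ and $\{h,H_1\}=-Xg$, the increment $v=h\circ\cG-h$ satisfies
\begin{equation}\label{incrh}
\|\cG-\varphi^{t_0}\|_{C^1}+\|v\|_{C^1}\le C\kappa^{9/10},\qquad
v=-\kappa\sum_{i=0}^{n-1}(Xg)\circ\varphi^{i\tau}+O(\kappa^{19/10}).
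\end{equation}

We apply the stable manifold theorem to this $C^1$ perturbation of $\varphi^{t_0}$. It gives a hyperbolic fixed point $u_*$ of $\cG$. For $t\in[0,1]$, it gives points $u^-(t)$ and $u^+(t)$ of the unstable and stable manifolds on the normal line to the loop at $\Gamma(t)$. These points depend continuously on $t$, and
$$
|\cG^ju^\pm(t)-\Gamma(t+jt_0)|\le C\kappa^{9/10},\qquad
|\cG^ju^\pm(t)-u_*|\le Ce^{-c|j|}\qquad(\pm j\ge0).
$$
Telescoping gives
$$
h(u^-)-h(u^+)=\sum_{j<0}v(\cG^ju^-)+\sum_{j\ge0}v(\cG^ju^+).
$$
Since $v(u_*)=0$, the terms with $|j|>C\log(1/\kappa)$ contribute $O(\kappa^2)$. In each remaining term we replace the point by $\Gamma(t+jt_0)$, at a cost $O(\kappa^{9/5})$, and use (\ref{incrh}). The function $Xg$ decays exponentially along $\Gamma$, so we may restore the omitted range of the sum. We obtain
$$
h(u^-(t))-h(u^+(t))=-\kappa\,{\cal M}'(t)+O(\kappa^{3/2}),\qquad
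{\cal M}(t)=\sum_{i\in\mathbb Z}g(\Gamma(t+i\tau)).
$$

The function ${\cal M}$ has period $\tau$, and by (\ref{four})
$$
\int_0^\tau{\cal M}(t)\cos(2\pi t/\tau)\,dt\ge c .
$$
Hence ${\cal M}'$ takes both a value at least $c$ and a value at most $-c$ on $[0,\tau]$. So $h(u^-)-h(u^+)$ changes sign. Because $h$ is strictly monotone along the normal lines, the two manifolds cross topologically. The theorem of Burns and Weiss now proves Theorem \ref{T2}. \qed

\section{Conclusions}

Every analytic area-preserving map close to a rotation has a symplectic reduction that is, region by region, a rational rotation composed with the exponential of a Liouville operator. One reduced map covers the center, the island chains and the regions between them. Its error is $\exp(-e^{O(m)}/\ve)$ at best, and an error of this form is attained. In particular, for the model (\ref{model}) with badly approximable $\theta/2\pi$, all orbits outside a doubly exponentially small set are reproduced for times $\exp(\exp(c\ve^{-1/2}))$, as long as they stay in the disc.

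The reduced map is smooth but in general not analytic, and the constants have not been optimized. The lower bound concerns the worst map of the class, and we have not shown that the model (\ref{model}) attains it. The gluing relies on invariant circles that separate the plane, so maps in higher dimensions will need a different argument.

\begin{thebibliography}{99}
\bibitem{CGO} L.-Y. Chen, N. Goldenfeld and Y. Oono, Phys. Rev. E {\bf 54} (1996) 376.
\bibitem{GN} S. Goto and K. Nozaki, Liouville operator approach to symplecticity-preserving renormalization group method, arXiv:nlin/0309021.
\bibitem{TD} S. I. Tzenov and R. C. Davidson, Renormalization group reduction of the H\'enon map and application to the transverse betatron motion in cyclic accelerators, arXiv:nlin/0302031.
\bibitem{IN} M. Iwasa and K. Nozaki, Renormalization group in difference systems, arXiv:0801.3156.
\bibitem{Nei} A. I. Neishtadt, J. Appl. Math. Mech. {\bf 48} (1984) 133.
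\bibitem{BG} G. Benettin and A. Giorgilli, J. Stat. Phys. {\bf 74} (1994) 1117.
\bibitem{GV} V. Gelfreich and A. Vieiro, Discrete averaging for discrete time dynamical systems, arXiv:2603.10737.
\bibitem{BMT} A. Bazzani, S. Marmi and G. Turchetti, Celest. Mech. Dyn. Astron. {\bf 47} (1990) 333.
\bibitem{Pos} J. P\"oschel, Comm. Pure Appl. Math. {\bf 35} (1982) 653.
\bibitem{Kri} R. Krikorian, On the divergence of Birkhoff normal forms, arXiv:1906.01096.
\bibitem{BC} L. Biasco and L. Chierchia, On the measure of KAM tori in two degrees of freedom, arXiv:1912.02463.
\bibitem{KLMBK} J. Kullig, C. L\"obner, N. Mertig, A. B\"acker and R. Ketzmerick, Integrable approximation of regular regions with a nonlinear resonance chain, arXiv:1407.2513.
\bibitem{MG} A. Morbidelli and A. Giorgilli, J. Stat. Phys. {\bf 78} (1995) 1607.
\bibitem{BFN} A. Bounemoura, B. Fayad and L. Niederman, Adv. Math. {\bf 366} (2020) 107088.
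\bibitem{You} L.-S. Young, Topology {\bf 16} (1977) 469.
\bibitem{BM} P. Bonicatto and E. Marconi, Comm. Partial Differential Equations {\bf 46} (2021) 2235.
\bibitem{BW} K. Burns and H. Weiss, Commun. Math. Phys. {\bf 172} (1995) 95.
\end{thebibliography}

\end{document}
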